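# The minimal essential cover of a locally injective map: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brix, Hume and Li proved that a locally injective map with meagre critical set has a smallest almost one-to-one extension to a local homeomorphism. We give a short proof using only point-set topology. The extension is the closure of the graph of $x\mapsto (T^{-n}T^m x)_{m,n\ge0}$ over the points whose grand orbit avoids the critical set. The map in the universal property is given by the same formula.

## 1. Introduction

All spaces are locally compact and Hausdorff. A *system* $(X,T)$ is a space with a continuous self-map. The map $T$ is *open at* $x$ if it sends every neighbourhood of $x$ to a neighbourhood of $Tx$. Its *critical set* $C$ is the set of points at which it is not open. A continuous map is *proper* if preimages of compact sets are compact.

A *cover* $p\colon (Y,S)\to(X,T)$ is a continuous proper surjection with $pS=Tp$ that is *almost one-to-one*, meaning that
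$$Y_0=\{y\in Y: p^{-1}(py)=\{y\}\}$$
is dense in $Y$.

We prove the first main theorem of Brix, Hume and Li [BHL, Theorem 4.20] in the following form.

**Theorem 1.** *Let $X$ be second countable, and let $T\colon X\to X$ be continuous and locally injective with meagre critical set. There is a cover $\pi\colon(\widetilde X,\sigma)\to(X,T)$ with the following properties.*

**(a)** *The space $\widetilde X$ is second countable, and $\sigma$ is a local homeomorphism.*

**(b)** *Let $p\colon(Y,S)\to(X,T)$ be a cover with $S$ open, for example a local homeomorphism. There is a unique continuous map $\chi\colon Y\to\widetilde X$ with $\pi\chi=p$. It is a cover $(Y,S)\to(\widetilde X,\sigma)$, and it restricts to a bijection $S^{-1}(y)\to\sigma^{-1}(\chi y)$ for every $y\in Y$.*

**(c)** *The minimal essential cover $(X_{\rm ess},T_{\rm ess},\pi_{\rm ess})$, as defined in [BHL] through the transfer operator, exists and is isomorphic to $(\widetilde X,\sigma,\pi)$.*

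As in [BHL], the space $X$ need not be compact, and $T$ need not be proper or surjective. Parts (a) and (b) determine the cover up to unique isomorphism and are proved in Section 3. Part (c) matches it with the original definition and is proved in Section 4. Section 5 deduces the lifting theorem [BHL, Theorem 4.21].

### Previous work

Thomsen [Th] extended each locally injective surjection of a compact space to a local homeomorphism, defined on the spectrum of a commutative $C^*$-algebra. The almost one-to-one extension and its universal property are due to [BHL], whose proof is the only one I know.

That proof specializes a general theory of transfer operators on topological graphs. It builds a tower of function algebras and converts its limit into a cover by a version of Gelfand duality. Generic continuity and the universal property are each proved by induction along the tower. The local homeomorphism property comes from an algebraic characterization of the transfer operator. Finally, a lemma from [BOT] and further category arguments show that the universal property applies to all almost one-to-one extensions by local homeomorphisms.

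### What is new

The contribution is the proof. Both $\widetilde X$ and $\chi$ are given by explicit formulas, and the proof of (a) and (b) uses no operators, measures, function algebras, graphs or towers. Its key point is the identity (3) below, which shows that a point $a\in\widetilde X$ is determined by $\pi a$ and $\sigma a$. No result of [BHL] is used.

Part (b) is also slightly stronger than the original statement: $S$ is only assumed open, $Y$ need not be second countable, and $\chi$ is unique among all continuous maps over $X$. The results of [BHL] on general transfer operators, expansivity and groupoids are not treated here.

### Sources of the ideas

Making a factor map open by taking the closure of its generic fibres in a hyperspace goes back to Veech [V]; see also [AG] and the account in [CS]. The incidence space in Step 4 comes from that construction, which yields an open map between two different spaces. Here (3) identifies the two spaces, so we obtain a self-map.

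Recording all pasts of a point is the idea behind Krieger's cover [K]. Closures of families of measures appear in [BHL, §§3.5 and 7], and closures in the Fell topology are used for non-Hausdorff groupoids in [Ti, BGHL]. Step 1 is essentially the argument of [BHL, Lemma 4.17 and Corollary 4.18], and we give it in full.

## 2. Standard facts

We use the Baire category theorem and three elementary facts:

- Proper maps are closed.
- If $f$ and $g$ are continuous and $gf$ is proper, then $f$ is proper.
- The preimage of a dense set under an open map is dense.

Let $\mathcal F$ be the set of closed subsets of $X$, including $\emptyset$. The *Fell topology* [F] on $\mathcal F$ is generated by the sets
$$\{A: A\cap W\ne\emptyset\}\quad(W\text{ open}),\qquad \{A:A\cap K=\emptyset\}\quad(K\text{ compact}).$$

The space $\mathcal F$ is compact, Hausdorff and, for second countable $X$, second countable. We recall why. Suppose subbasic sets given by open sets $W_i$ and compact sets $K_j$ cover $\mathcal F$. Then $X\setminus\bigcup_i W_i$ misses some $K_j$, so finitely many $W_i$ cover $K_j$. Every closed set either meets one of these $W_i$ or misses $K_j$, so Alexander's subbase lemma gives compactness. If $z\in A\setminus B$, choose a compact neighbourhood $K$ of $z$ missing $B$. The conditions "meets $\operatorname{int}K$" and "misses $K$" then separate $A$ from $B$. For a countable subbase, let $W$ run through a countable base of relatively compact sets and $K$ through their closures.

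If a net $A_i$ converges to $A$ in $\mathcal F$, then
$$z\in A\iff\text{every neighbourhood of $z$ meets $A_i$ eventually.}\tag{1}$$
The forward implication is immediate. If $z\notin A$, some compact neighbourhood of $z$ misses $A$, and hence misses $A_i$ eventually.

## 3. Proof of (a) and (b)

Let $\mathbb N=\{0,1,2,\dots\}$ and $\Omega=X\times\mathcal F^{\mathbb N\times\mathbb N}$. For $a=(x,(a_{m,n}))\in\Omega$, put
$$\pi a=x,\qquad \sigma a=\big(Tx,(a_{m+1,n})_{m,n}\big).$$
Both maps are continuous, $\pi$ is proper, and $\pi\sigma=T\pi$. Define
$$\iota(x)=\big(x,(T^{-n}T^m x)_{m,n}\big),\qquad D=X\setminus\bigcup_{m,n\ge0}T^{-m}T^nC,\qquad \widetilde X=\overline{\iota(D)}\subseteq\Omega .$$

We have $\sigma\iota=\iota T$ and $T^{-1}D=D$, so $\sigma$ maps $\widetilde X$ into itself. As a closed subset of $\Omega$, the space $\widetilde X$ is second countable, locally compact and Hausdorff. We also write $\pi$ and $\sigma$ for their restrictions to $\widetilde X$, and all their fibres below are taken in $\widetilde X$.

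Note that for every $W\subseteq X$,
$$T^{-n}T^m x\text{ meets }W\iff T^m x\in T^nW.\tag{2}$$

### Step 1. The set $D$ is comeagre, hence dense.

It suffices to show that images and preimages of meagre sets under $T$ are meagre.

Let $N$ be closed and nowhere dense. The map $T$ is not open at any interior point of $T^{-1}N$. So that interior lies in the meagre set $C$ and is empty. This handles preimages.

Every meagre set is covered by countably many compact nowhere dense sets $K$, each lying in an open set $U$ on which $T$ is injective. If $V=\operatorname{int}T(K)$ were nonempty, then $U\cap T^{-1}V$ would be a nonempty open subset of $K$. So each compact set $T(K)$ is nowhere dense. This handles images.

### Step 2. The map $\iota\colon X\to\Omega$ is continuous at each point of $D$, and $\pi$ is a cover.

If $W$ is compact, the points $x$ satisfying (2) form a closed set. If $W$ is open and $x\in D$ satisfies (2), write $T^mx=T^nz$ with $z\in W$. The points $z,Tz,T^2z,\dots$ all lie in $D$, so $T^n$ is open at $z$. Thus $T^nW$ is a neighbourhood of $T^mx$, and (2) holds near $x$. This proves continuity at $x$.

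Now let $a\in\widetilde X$ with $\pi a=x\in D$, and write $a=\lim\iota(x_i)$. Then $x_i\to x$, so $a=\iota(x)$. Hence
$$\pi^{-1}(x)=\{\iota(x)\}\qquad(x\in D).$$
Since $\iota(D)$ is dense in $\widetilde X$, the map $\pi$ is almost one-to-one. Its image is closed and contains $D$, so it is surjective.

### Step 3. A point $a\in\widetilde X$ is determined by $\pi a$ and $\sigma a$.

The point $\sigma a$ lists all $a_{m,n}$ with $m\ge1$. So it suffices to prove, with $x=\pi a$, that
$$a_{0,n}=a_{1,n+1}\cap T^{-n}(x).\tag{3}$$

Write $a=\lim\iota(x_i)$, so that $x_i\to x$. By (1) and (2), a point $z$ lies in $a_{m,n}$ if and only if, for each sufficiently small neighbourhood $W$ of $z$, we have $T^mx_i\in T^nW$ eventually.

If $T^nz\ne x$, then $T^nW$ misses a neighbourhood of $x$ when $W$ is small. So $z$ lies in neither side of (3).

If $T^nz=x$, choose an open set $U\ni x$ on which $T$ is injective. For small $W$ we have $T^nW\subseteq U$, and eventually $x_i\in U$. Then
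$$x_i\in T^nW\iff Tx_i\in T^{n+1}W.$$
Hence $z\in a_{0,n}$ if and only if $z\in a_{1,n+1}$. This proves (3).

### Step 4. The map $\sigma$ is a local homeomorphism.

Define $j\colon\widetilde X\to X\times\widetilde X$ by $j(a)=(\pi a,\sigma a)$. It is injective by Step 3, and proper because $\pi$ is. So it is a homeomorphism onto the closure of $j(\iota D)$. We claim that this closure is the incidence space
$$E=\{(z,b)\in X\times\widetilde X: z\in b_{0,1}\}.$$

The set $E$ is closed by (1). The projection $q\colon E\to\widetilde X$ is open, because for open sets $W\subseteq X$ and $V\subseteq\widetilde X$,
$$q\big(E\cap(W\times V)\big)=\{b\in V: b_{0,1}\text{ meets }W\}.$$
Therefore $q^{-1}(\iota D)$ is dense in $E$. Since $T^{-1}D=D$,
$$q^{-1}(\iota D)=\{(z,\iota x):x\in D,\ Tz=x\}=j(\iota D).$$
This proves the claim, and it follows that $\sigma=qj$ is open.

Suppose $T$ is injective on an open set $U$, and let $a,a'\in\pi^{-1}U$ satisfy $\sigma a=\sigma a'$. Then $T\pi a=T\pi a'$, so $\pi a=\pi a'$, and $a=a'$ by Step 3. Thus $\sigma$ is locally injective, and (a) is proved.

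The bijectivity of $j\colon\widetilde X\to E$ also says that, for every $b\in\widetilde X$,
$$\pi\text{ maps }\sigma^{-1}(b)\text{ bijectively onto }b_{0,1}.\tag{4}$$

### Step 5. The map $\chi$ exists, is unique, and is a cover.

Let $p\colon(Y,S)\to(X,T)$ be a cover with $S$ open. Since $p$ is a closed map, we can define $\chi\colon Y\to\Omega$ by
$$\chi(y)=\big(py,\ (p(S^{-n}S^m y))_{m,n}\big).$$
The set $p(S^{-n}S^my)$ meets $W$ exactly when $y\in S^{-m}S^n(p^{-1}W)$. The latter set is open when $W$ is open, and closed when $W$ is compact. So $\chi$ is continuous. Clearly $\pi\chi=p$ and $\chi S=\sigma\chi$.

If $S^my\in Y_0$, then
$$p^{-1}(T^{-n}T^mpy)=S^{-n}\big(p^{-1}(pS^my)\big)=S^{-n}S^my.$$
Applying the surjection $p$ shows that $\chi$ and $\iota p$ have the same $(m,n)$ coordinate on $S^{-m}Y_0$. This set is dense because $S$ is open. Both maps are continuous at every point of $p^{-1}D$, so
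$$\chi=\iota p\quad\text{on }p^{-1}D.\tag{5}$$

The set $p^{-1}D$ is dense. Indeed, the image of its closure is closed and contains $D$, so it equals $X$. The closure therefore contains $Y_0$, and hence equals $Y$.

Now (5) gives $\chi(Y)\subseteq\widetilde X$. By Step 2, any map $\chi'\colon Y\to\widetilde X$ with $\pi\chi'=p$ also satisfies (5). If $\chi'$ is continuous, it therefore equals $\chi$.

Since $\pi\chi=p$, the map $\chi$ is proper, and $\chi^{-1}(\chi y)=\{y\}$ for $y\in Y_0$. Its image is closed and contains $\iota(D)$, so it equals $\widetilde X$. Thus $\chi$ is a cover.

### Step 6. The map $\chi\colon S^{-1}(y)\to\sigma^{-1}(\chi y)$ is bijective.

By (4), $\pi$ maps $\sigma^{-1}(\chi y)$ bijectively onto $\chi(y)_{0,1}=p(S^{-1}y)$. Since $\pi\chi=p$, it remains to show that $p$ is injective on $S^{-1}(y)$.

Suppose $u\ne v$, $Su=Sv$ and $pu=pv$. Choose an open set $U\ni pu$ on which $T$ is injective, and disjoint open sets $V\ni u$ and $V'\ni v$ inside $p^{-1}U$. The open set $V\cap S^{-1}(SV')$ contains $u$, so it contains a point $u'\in Y_0$. Choose $v'\in V'$ with $Sv'=Su'$. Then $Tpv'=Tpu'$, so $pv'=pu'$. Since $u'\in Y_0$, we get $v'=u'$, contradicting $V\cap V'=\emptyset$.

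This proves (b). ∎

## 4. Proof of (c): comparison with the original definition

We first recall the definition from [BHL, §§4.1–4.3]. For a bounded, compactly supported function $h\colon X\to\mathbb C$, put
$$\Lambda h(x)=\sum_{Tz=x}h(z).$$
Let $\mathcal B_{\min}$ be the smallest $*$-algebra of such functions that contains $C_c(X)$ and is closed under

- the operator $\Lambda$,
- the operations $h\mapsto g\cdot(h\circ T)$ for $g\in C_c(X)$, and
- uniform limits with supports in a fixed compact set.

Let $X_{\min}$ be the Gelfand spectrum of its uniform closure. The continuous maps $T_{\min}\colon X_{\min}\to X_{\min}$ and $\pi_{\min}\colon X_{\min}\to X$ send the evaluation character $\mathrm{ev}_x$ to $\mathrm{ev}_{Tx}$ and to $x$, respectively.

Let $C_\Lambda$ be the set of points at which $\Lambda f$ is discontinuous for some $f\in C_c(X)$, and put $G_\Lambda=\bigcup_{m,n\ge0}T^{-m}T^nC_\Lambda$. The minimal essential cover is defined when $G_\Lambda$ is meagre. It is then the restriction of $T_{\min}$ and $\pi_{\min}$ to the closure of $\{\mathrm{ev}_x:x\notin G_\Lambda\}$.

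By Step 1, part (c) follows from the next two claims.

**Claim 1.** $X\setminus G_\Lambda=D$.

*Proof.* The sets $C$ and $T(C)$ have the same grand orbit, so it suffices to show that $C_\Lambda=T(C)$.

Let $z\in C$. Choose a neighbourhood $W$ of $z$ with $Tz\notin\operatorname{int}T(W)$, and $0\le f\in C_c(X)$ supported in $W$ with $f(z)=1$. Then $\Lambda f(Tz)\ge1$, while $\Lambda f=0$ off $T(W)$. So $Tz\in C_\Lambda$.

Conversely, let $x\notin T(C)$. By a partition of unity, we need only consider $f$ supported in the interior of a compact set $K$ on which $T$ is injective. If $x\notin T(\operatorname{supp}f)$, then $\Lambda f$ vanishes near $x$. Otherwise $T(K)$ is a neighbourhood of $x$, and on it $\Lambda f$ equals the continuous function $f\circ(T|_K)^{-1}$. So $x\notin C_\Lambda$. ∎

**Claim 2.** *There is a homeomorphism from $X_{\min}$ onto $\widehat X=\overline{\iota(X)}\subseteq\Omega$ sending $\mathrm{ev}_x$ to $\iota(x)$. It identifies $T_{\min}$ with $\sigma$ and $\pi_{\min}$ with $\pi$.*

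*Proof.* The only property of $D$ used in Steps 3 and 4 was $T^{-1}D=D$, so those steps apply with $X$ in place of $D$. Thus $\sigma$ is a local homeomorphism of $\widehat X$, and by (4) its fibre over $\iota(x)$ is $\iota(T^{-1}x)$.

The isometric homomorphism $f\mapsto f\circ\iota$ identifies $C_c(\widehat X)$ with a $*$-algebra $\mathcal B$ of bounded, compactly supported functions on $X$. It contains $C_c(X)$ because $\pi$ is proper. It also has the three closure properties:

- The operator $\Lambda$ corresponds to summation over the fibres of the local homeomorphism $\sigma$. This preserves $C_c(\widehat X)$, by a partition of unity.
- The operation $h\mapsto g\cdot(h\circ T)$ corresponds to $f\mapsto(g\circ\pi)(f\circ\sigma)$.
- If $f\circ\iota$ vanishes off a compact set $K$, then by density $f$ vanishes off the compact set $\pi^{-1}K$. This gives closure under the required limits.

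Hence $\mathcal B_{\min}\subseteq\mathcal B$, and we may regard $\mathcal B_{\min}$ as a subalgebra of $C_c(\widehat X)$.

We show that it separates points. Since it contains $C_c(X)$, it vanishes nowhere and separates points with different images under $\pi$. Suppose that $\pi a=\pi a'=x$ and $z\in a_{m,n}\setminus a'_{m,n}$. Choose $0\le f\in C_c(X)$ equal to $1$ near $z$, with support disjoint from $a'_{m,n}$. Choose $g\in C_c(X)$ equal to $1$ near $x$. The function
$$h=g\cdot\big((\Lambda^nf)\circ T^m\big),\qquad h(x')=g(x')\sum_{w\in T^{-n}T^mx'}f(w),$$
lies in $\mathcal B_{\min}$: apply the second closure property $m$ times to $\Lambda^n f$, with sufficiently large intermediate cutoffs. We have $h(x')\ge1$ when $\iota(x')$ is near $a$, and $h(x')=0$ when $\iota(x')$ is near $a'$. So $h$ separates $a$ from $a'$.

By the Stone–Weierstrass theorem, $\mathcal B_{\min}$ is dense in $C_0(\widehat X)$. Thus $X_{\min}=\widehat X$, with $\mathrm{ev}_x=\iota(x)$. The maps $T_{\min},\pi_{\min}$ agree with $\sigma,\pi$ on the dense set $\iota(X)$, and hence everywhere. ∎

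This completes the proof of Theorem 1.

## 5. The lifting theorem

**Corollary 2** ([BHL, Theorem 4.21]). *Let $(X,T)$ and $(X',T')$ satisfy the hypotheses of Theorem 1, and let $\psi\colon(X,T)\to(X',T')$ be a cover. There is a unique continuous map $\widetilde\psi\colon\widetilde X\to\widetilde X'$ with $\pi'\widetilde\psi=\psi\pi$. It is a cover, and it maps $\sigma^{-1}(a)$ bijectively onto $(\sigma')^{-1}(\widetilde\psi a)$ for every $a\in\widetilde X$.*

*Proof.* By Theorem 1(b), it suffices to show that the proper equivariant surjection $\psi\pi$ is almost one-to-one.

Let $X_0=\{x:\psi^{-1}(\psi x)=\{x\}\}$. The set $\{(u,v):\psi u=\psi v,\ u\ne v\}$ is locally closed in $X\times X$, so it is a countable union of compact sets. The same holds for its projection $X\setminus X_0$. This projection has empty interior, so it is meagre.

Thus $X_0\cap D$ is dense in $X$. By Step 2, the set $\iota(X_0\cap D)$ is dense in $\widetilde X$, and each of its points is alone in its fibre under $\psi\pi$. ∎
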